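\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\zerovec}{\mathbf{0}}
\newcommand{\rmd}{\mathrm{d}}

\title{Analyticity of the percolation probability\\ in the random connection model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

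\maketitle

\begin{abstract}
We prove that the percolation probability of the Poisson random connection model (RCM) in $\R^d$, $d\geq 2$, is a real-analytic function of the intensity throughout the supercritical phase. The critical point is therefore its only singularity.

The connection function may be any radially non-increasing function with a finite moment of some positive order. This includes Gilbert's graph and every integrable power law.

We show that, across a small window of intensities, the event that the origin lies in an infinite cluster is decided by a random set of vertices whose size has an exponential tail, however long the edges are.
\end{abstract}

\section{Introduction}

Scatter points in $\R^d$ according to a Poisson process of intensity $\lambda$, and let each pair $x,y$ form an edge with probability $g(x-y)$, independently. This graph is the \emph{random connection model} (RCM). The indicator of a ball gives Gilbert's graph, and a power law gives a continuum form of long-range percolation.

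When $d\geq2$, the probability $\theta(\lambda)$ that a typical vertex lies in an infinite cluster is zero below a critical intensity $\lambda_c$ and positive above it. To call this \emph{the} phase transition presupposes that no singularity occurs anywhere else. Below $\lambda_c$, Higgs \cite{higgs} showed that the cluster size has an exponential tail, even when $g$ has unbounded support. This paper is about the phase above $\lambda_c$.

Whether $\theta$ is analytic in the supercritical phase is a question going back to Kesten \cite{kesten}. Georgakopoulos and Panagiotis \cite{GP} answered it for nearest-neighbour percolation on $\Z^d$ and for the planar Boolean model, and Hermon and Hutchcroft \cite{HH} answered it on non-amenable transitive graphs. Last, Penrose and Zuyev \cite{LPZ} proved infinite differentiability for Boolean models with bounded radii in all dimensions. For long-range models, the strongest result we know of is the smoothness theorem of Moreno Alonso and Komj\'athy \cite{MK}, for discrete kernels of order $\|x\|^{-\alpha}$ with $d<\alpha<2d$.

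We will prove that $\theta$ is analytic on $(\lambda_c,\infty)$ for short-range and long-range connection functions alike, in every dimension $d\geq2$.

Kesten's subcritical argument sums over the possible clusters of the origin, and needs their size to have an exponential tail. Above $\lambda_c$ it does not have one, because sealing off a large ball costs much less than its volume. The remedy in \cite{GP} is to sum instead over shells of bad boxes surrounding the origin, and we borrow that idea. With long edges, however, a shell does not separate its inside from its outside. The number of edges passing over it can be almost proportional to the enclosed volume, which is far more than the rarity of the shell can pay for. Each of these edges may also land inside another shell.

We deal with this by an exploration in which the long edges pay for themselves. Before following the edges between different regions, we test a sample of long edges joining their large clusters. If one is present, the two regions are merged and the edges between them no longer matter. If none is present, the probability of that absence is small enough to compensate for following all the edges. As in \cite{ABGM,higgs}, we regard the RCM as site percolation on a denser RCM, although here it is only slightly denser.

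\subsection{Definitions}

\begin{definition}[Random connection model]
\label{def:rcm}
Let $d\geq2$. A \emph{connection function} is a map $g:\R^d\to[0,1]$ which is a non-increasing function of $\|x\|$ and has positive integral. We write $g(r)$ for its value at distance $r$, and assume that
\begin{equation}
\label{eq:moment}
\int_{\R^d}\|x\|^{\delta}g(x)\,\rmd x<\infty\qquad\text{for some }\delta\in(0,1].
\end{equation}
The vertices of the RCM of intensity $\lambda$ are the points of a Poisson process of that intensity. Each pair $x,y$ carries an independent uniform variable $U_{x,y}\in[0,1]$, and is an edge if $U_{x,y}\leq g(x-y)$. Deterministic points may be added as further vertices, with their own uniform variables. Connected components are called \emph{clusters}.
\end{definition}

\begin{remark}
Condition \eqref{eq:moment} holds if $g(x)=O(\|x\|^{-\alpha})$ for some $\alpha>d$. It is slightly stronger than integrability, without which every vertex has infinite degree. We use it through the bound
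\begin{equation}
\label{eq:tail}
T(r):=\int_{\|x\|>r}g(x)\,\rmd x\leq Cr^{-\delta}.
\end{equation}
\end{remark}

\begin{definition}[Percolation probability]
Add the origin $\zerovec$ to the RCM of intensity $\lambda$, and let $\theta(\lambda)$ be the probability that its cluster is infinite. Let $\lambda_c:=\inf\{\lambda:\theta(\lambda)>0\}$.
\end{definition}

\begin{remark}
We have $0<\lambda_c<\infty$, and for $\lambda>\lambda_c$ there is almost surely exactly one infinite cluster \cite[Chapter 6]{MR}.
\end{remark}

\subsection{Main results}

\begin{theorem}[Analyticity]
\label{thm:analytic}
Let $d\geq2$ and let $g$ be as in Definition~\ref{def:rcm}. Then $\theta$ is real-analytic on $(\lambda_c,\infty)$.
\end{theorem}

\begin{remark}
As far as we know, this is the first such result for a percolation model on $\R^d$ or $\Z^d$ with edges of unbounded length. We do not treat $d=1$, integrable functions which violate \eqref{eq:moment}, or the behaviour of $\theta$ at $\lambda_c$.
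\end{remark}

To prove Theorem~\ref{thm:analytic} we realise all intensities close to $\lambda$ in one graph.

\begin{definition}[Deciding sets]
\label{def:deciding}
Let $0<t<\lambda$. Take the RCM of intensity $\lambda+t$ and give its vertices independent uniform labels in $[0,\lambda+t]$. The \emph{status} of a vertex is \emph{firm} if its label is at most $\lambda-t$, and \emph{undecided} otherwise. Add $\zerovec$ as a firm vertex.

A set $W$ of undecided vertices \emph{suffices} if $\zerovec$ is in an infinite cluster of the subgraph induced by $W$ and the firm vertices. A set $D$ of undecided vertices is \emph{deciding} if $W\cap D$ suffices whenever $W$ does.
\end{definition}

Theorem~\ref{thm:analytic} is a quick consequence of the next statement.

\begin{theorem}[Small deciding sets]
\label{thm:deciding}
For every $\lambda>\lambda_c$ there exist $t\in(0,\lambda)$, $a>0$ and a random set $D$ which is almost surely deciding and satisfies
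\[
\E\, e^{a|D|}<\infty .
\]
The set $D$ is a function of the positions and statuses of the vertices, the variables $U_{x,y}$, and some further independent variables.
\end{theorem}

\section{Proof of main results}

Section~\ref{sec:exploration} contains the exploration and proves both theorems. Its only input about the supercritical phase is a local uniqueness estimate, Proposition~\ref{prop:local}, whose proof we postpone to Section~\ref{sec:local}.

Throughout, $\lambda>\lambda_c$ is fixed and $\ell$ is a large integer. Constants $c,C>0$ may change from line to line and never depend on $\ell$. A quantity is \emph{negligible} if it is $O(\ell^{-k})$ for every $k$. Elements of $\Z^d$ are called \emph{sites}. Paths of sites take nearest-neighbour steps, while two sites are \emph{$\star$-adjacent} if they are at sup-distance $1$.

\subsection{Exploring a deciding set}
\label{sec:exploration}

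\begin{definition}[Boxes and short clusters]
Let $L:=\ell^2$ and $s:=\ell^{\delta/2}$. For a site $i$ let $Q_i:=Li+[0,L)^d$, and let $Q_i^k$ be the union of the boxes $Q_j$ with $\|j-i\|_\infty\leq k$. Divide each box into cubical \emph{cells} of side $\ell$. We say that a vertex of $Q_i$ lies in the site $i$.

An edge is \emph{short} if its length is at most $\ell$, and \emph{long} otherwise. \emph{Short clusters} are the components of the graph of short edges. A vertex is \emph{big} if its short cluster has more than $s$ vertices, and \emph{small} otherwise.
\end{definition}

Since $s\ell<L$, the short cluster of a small vertex of $Q_i$ is contained in $Q_i^1$. Likewise, the short edges in $Q_i^1$ determine which vertices of $Q_i$ are big.

\begin{proposition}[Local uniqueness]
\label{prop:local}
In the RCM of intensity $\lambda$, the following holds outside an event of negligible probability: $Q_0$ contains a big vertex, and any two big vertices of $Q_0^1$ are joined by a path of short edges in $Q_0^3$.
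\end{proposition}

Choose $t=t(\ell)\in(0,\lambda/2)$ so small that $Q_0^3$ contains an undecided vertex with probability at most $e^{-\ell}$. For the rest of this section we work in the graph of Definition~\ref{def:deciding}. Let $\cF$ be the $\sigma$-algebra generated by the positions and statuses of the vertices and by the short edges.

\begin{definition}[Good sites]
A site $i$ is \emph{good} if
\begin{enumerate}
\item[(i)] $Q_i^3$ contains neither $\zerovec$ nor an undecided vertex;
\item[(ii)] every cell of $Q_i$ contains at most $2\lambda\ell^d$ vertices;
\item[(iii)] $Q_i$ contains a big vertex, and any two big vertices of $Q_i^1$ are joined by a path of short edges in $Q_i^3$.
\end{enumerate}
Otherwise $i$ is \emph{bad}. The \emph{hub} $h_i$ of a good site is the lexicographically first big vertex of $Q_i$.

Let $n_0:=\lceil 2\lambda L^d\rceil$. The \emph{mass} $M_i$ of a site is the least positive integer such that $Q_i$ has at most $n_0M_i$ vertices. Good sites have mass $1$. We write $M(F):=\sum_{i\in F}M_i$.
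\end{definition}

\begin{lemma}[Bad sites are rare]
\label{lem:rare}
There are a negligible $\eps=\eps(\ell)$ and a number $C_\ell<\infty$ such that, for every finite set $F$ of sites and all positive integers $(m_i)_{i\in F}$,
\[
\bbP[\,i\text{ is bad and }M_i=m_i\text{ for all }i\in F\,]\leq C_\ell\,\eps^{\sum_{i\in F}m_i}.
\]
\end{lemma}

\begin{proof}
When (i) holds, the graph in $Q_i^3$ coincides with the graph on the vertices of label at most $\lambda$. By Proposition~\ref{prop:local} and Poisson tail bounds, a site with $\|i\|_\infty>3$ is therefore bad with negligible probability $p$. Sites at mutual sup-distances at least $7$ are independent, so all of $F$ is bad with probability at most $p^{|F|/7^d-1}$.

The masses are independent. A box contains at most $3n_0/4$ Poisson points on average, so $\bbP[M_i=m]\leq e^{-c(m-1)L^d}$. Take the geometric mean of the two resulting bounds.
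\end{proof}

\begin{definition}[Surrounding]
A \emph{bad component} is a $\star$-connected component of bad sites. A set $B$ of sites \emph{surrounds} $y$ if every infinite self-avoiding path of sites starting at $y$ meets $B$. This includes the case $y\in B$. Let $\Sigma(y)$ be the union of the bad components which surround $y$.
\end{definition}

A $\star$-connected set of $n$ sites surrounding $y$ contains one of the sites $y+je_1$, $0\leq j<n$, so there are at most $nC^n$ such sets. Hence, for every finite set $Y$ of sites and all sufficiently small $x>0$,
\begin{equation}
\label{eq:peierls}
\sum x^{\text{total mass}}\leq e^{C|Y|x}-1 .
\end{equation}
Here the sum runs over non-empty finite collections of disjoint finite $\star$-connected sets, each surrounding a site of $Y$, and over all assignments of positive integer masses to their sites. For large $\ell$, the same counting and Lemma~\ref{lem:rare} show that all bad components and all sets $\Sigma(y)$ are almost surely finite.

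\begin{lemma}[Avoiding bad components]
\label{lem:reroute}
Let $S$ be a finite union of bad components, and let $y,y'$ be sites in the same connected component of $\Z^d\setminus S$, with $\Sigma(y),\Sigma(y')\subseteq S$. Then $y$ and $y'$ are joined by a path of good sites. If that component is infinite, then $y$ is joined in this way to infinitely many sites.
\end{lemma}

\begin{proof}
For a finite $\star$-connected set $B$, call a site \emph{exterior} if it is in the infinite connected component of $\Z^d\setminus B$. The exterior sites which are $\star$-adjacent to $B$ form a connected set \cite{DP,timar}. If $B$ is a bad component, they are all good.

The sites $y,y'$ are good, since a bad site belongs to its own set $\Sigma$. Take a path from $y$ to $y'$ avoiding $S$. A bad component $B$ which it meets is not part of $S$, so both $y$ and $y'$ are exterior to $B$. We can therefore replace the part of the path between its first and last visits to $B$ by a detour through good sites. Repeat this for each bad component in turn. The same procedure applies to an infinite self-avoiding path from $y$ avoiding $S$.
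\end{proof}

Next we single out the long edges which will be used to merge regions.

\begin{definition}[Smooth pairs and links]
For $\|j\|_\infty\geq2$, let $g^+(j)$ and $g^-(j)$ be the supremum and infimum of $g(x-y)$ over $x\in Q_0$, $y\in Q_j$. For $\|j\|_\infty\leq1$ let $g^+(j):=1$ and $g^-(j):=0$. A pair of distinct sites $\{i,j\}$ is \emph{smooth} if $g^+(j-i)\leq2g^-(j-i)$, and \emph{rough} otherwise.

For a smooth pair put $U_{ij}:=U_{h_i,h_j}$ if both sites are good, and let $U_{ij}$ be a new independent uniform variable otherwise. The pair is a \emph{link} if $U_{ij}\leq g^+(j-i)/2$.
\end{definition}

Given $\cF$, smooth pairs are links independently, with probabilities $g^+(j-i)/2$. A link between good sites forces their hubs to be adjacent.

\begin{lemma}[Kernel bounds]
\label{lem:kernel}
We have
\begin{equation}
\label{eq:kernel}
\sum_j g^+(j)\leq C\qquad\text{and}\qquad\sum_{j:\,\{0,j\}\text{ rough}}\|j\|_1\,g^+(j)\leq C .
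\end{equation}
There is also a deterministic $\kappa:\Z^d\to[0,\infty)$ with $\sum_j\kappa(j)\leq C\ell^{-\delta}$ such that, whenever $u\in Q_i^1$ and $j$ is good, the sum of $g(u-v)$ over the vertices $v\in Q_j$ with $\|u-v\|>\ell$ is at most $\kappa(j-i)$.
\end{lemma}

\begin{proof}
Distances between $Q_0$ and $Q_j$ differ from $L\|j\|$ by at most $L\sqrt d$. The first bound in \eqref{eq:kernel} therefore follows from monotonicity and integrability of $g$.

For the second, rough pairs satisfy $g^+\leq2(g^+-g^-)$. Let $r(b)$ be the radius of the ball $\{g>b\}$. For $\|j\|_\infty\geq2$, the difference $g^+(j)-g^-(j)$ is at most the measure of the set of $b\in(0,1)$ with $|L\|j\|-r(b)|\leq L\sqrt d$. So the sum is at most $C\int_0^1(1+r(b))^d\,\rmd b$, which is finite because $g$ is integrable.

For the last claim put $\tilde g(x):=g(\max\{\ell,\|x\|/(1+\sqrt d)\})$. By \eqref{eq:tail},
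\[
\int\tilde g\leq C\big(\ell^dg(\ell)+T(\ell)\big)\leq CT(\ell/2)\leq C\ell^{-\delta}.
\]
If $\|u-v\|>\ell$, then $g(u-v)\leq\tilde g(u-v')$ for every $v'$ in the cell of $v$. By (ii), the sum in question is at most $2\lambda\int_{Q_j}\tilde g(u-v')\,\rmd v'$. For $\|j-i\|\leq10\sqrt d$ we bound this by $2\lambda\int\tilde g$, and otherwise by $2\lambda\int_{Q_j}\tilde g((Li-v')/2)\,\rmd v'$. These bounds define $\kappa$.
\end{proof}

The exploration maintains finite sets of sites $S\subseteq Z$, where $S$ is a union of bad components and every site of $Z\setminus S$ is good. It also keeps a list of \emph{examined} smooth pairs. Those found to be links are \emph{recorded}.

\begin{definition}[Classes and leaks]
To \emph{query} a site $y$ is to add $\Sigma(y)$ to both $S$ and $Z$. A site $y$ is \emph{settled} if $\Sigma(y)\subseteq S$. Note that a settled site outside $S$ is good.

\emph{Regions} are the connected components of $\Z^d\setminus S$. \emph{Classes} are obtained from regions by merging any two which are joined by a recorded link.

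A \emph{leak} is a self-avoiding path of vertices $v_0,v_1,\dots,v_n$, with $n\geq1$, such that $v_1,\dots,v_n$ lie outside $Z$, the vertices $v_1,\dots,v_{n-1}$ are small and lie in settled sites, and $v_n$ lies in an unsettled site.
\end{definition}

We will look for leaks whose first edge leaves $Z$ or passes between two classes. These first edges are sorted into sources.

\begin{definition}[Sources]
Split the vertices of each box $Q_i$, in lexicographic order, into $M_i$ batches of at most $n_0$ vertices. For distinct sites $i,j$ there are two kinds of source, each of \emph{intensity} $g^+(j-i)$.
\begin{itemize}
\item For $b\leq M_i$, a leak comes from the \emph{inner source} $(i,b,j)$ if $v_0$ is in the $b$th batch of $Q_i$ and $v_1\in Q_j$. This source is activated when $i$ joins $Z$.
\item A leak comes from the \emph{outer source} $(i,j)$ if $i\notin Z$, $v_0\in Q_i$ and $v_1\in Q_j$. If $\{i,j\}$ is smooth, this source is activated when the pair is examined. If it is rough, the source is activated when $S$ first meets the path from $i$ to $j$ which adjusts the coordinates one after another.
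\end{itemize}
A source is activated at most once, and stays \emph{active} until it is \emph{retired}.
\end{definition}

By \eqref{eq:kernel}, there is a constant $C_1$ such that adding sites of total mass $\mu$ to $Z$ activates sources of total intensity at most $C_1\mu$.

\begin{definition}[The exploration]
Fix enumerations of all pairs of sites and of all possible sources. Start by querying the bad site $0$, so that $S=Z=\Sigma(0)$. Then repeatedly perform one of the following steps.

\emph{Link step.} This is performed if there are unexamined smooth pairs whose sites are outside $Z$ and in different classes. Examine these pairs in order until a link is found or all have been examined. If a link is found, record it and query both of its sites.

\emph{Leak step.} This is performed otherwise. Go through the active sources in order, retiring each one from which no leak comes. If all are retired, stop. If not, take the first source with a leak, leave it active, and choose one of its leaks by a fixed rule. Let $y_0,y_1$ be the sites of $v_0,v_1$. Let $y_2,\dots,y_m$ be the sites of the endpoints $v_{k+1}$ of the long edges $v_kv_{k+1}$ with $k\geq1$, in order, where $m=1$ if there are none. Let $Y$ consist of $y_0$ and all sites within sup-distance $1$ of $y_1,\dots,y_m$. Query every site of $Y$, and add $Y$ to $Z$.
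\end{definition}

We note two properties. First, $Y$ contains the site of every vertex of the chosen leak, because short clusters of small vertices reach only neighbouring boxes. In particular it contains an unsettled site, so $S$ grows. Second, no leak ever comes from a retired source. Indeed, such a leak, stopped at its first vertex after $v_0$ whose site was unsettled at the time of retirement, would have been a leak at that time.

\begin{lemma}[The exploration finds a deciding set]
\label{lem:correct}
After $k$ steps we have $k\leq(2d+5)|S|$. If the exploration stops, the undecided vertices lying in $Z$ form a deciding set.
\end{lemma}

\begin{proof}
A recorded link either enlarges $S$, or joins two good sites. Links of the second kind form a forest on the set of current regions. To see this, note that regions only shrink, so the last link recorded in a cycle would have joined two sites already in the same class. There are at most $2d|S|$ regions, and hence at most $(2d+1)|S|$ recorded links. At most $|S|$ leaks have been chosen, and a link step which finds no link is followed by a leak step. So $k\leq(2d+3)|S|+2\leq(2d+5)|S|$.

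Suppose now that the exploration has stopped. By Lemma~\ref{lem:reroute} and properties (i) and (iii), all big vertices in good settled sites of one class are joined by paths of firm vertices. Exactly one class is infinite, and its big vertices in good settled sites are joined to infinity by firm paths.

Call a directed edge $uv$ \emph{critical} if $v$ lies outside $Z$, and $u$ lies either in $Z$ or in a different class from $v$. A leak starting with a critical edge would come from a source which has been activated. This is clear if $u$ lies in $Z$. Otherwise the two sites form either a smooth pair, which has been examined, or a rough pair, every path between which meets $S$. All activated sources have been retired, so no leak starts with a critical edge.

Let $W$ suffice, and take an infinite self-avoiding path from $\zerovec$ through $W$ and the firm vertices. Divide its vertices outside $Z$ into \emph{runs}, which are maximal stretches of consecutive vertices outside $Z$ in a single class. Each run is entered by a critical edge. So, reading the run forwards, we see small vertices in settled sites until either the run ends or we reach a big vertex in a settled site. The same holds when a finite run is read backwards.

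Small vertices in good sites are firm, so a run with no big vertex is firm. In any other finite run, replace the part between its first and last big vertices by a firm path. An infinite run lies in the infinite class, so if it has a big vertex we can continue from the first one along an infinite firm path. The resulting walk visits infinitely many vertices, and its only undecided vertices are elements of $W$ lying in $Z$.
\end{proof}

\begin{lemma}[The exploration is short]
\label{lem:short}
If $\ell$ is large enough, the exploration stops almost surely, and its final set $Z$ satisfies $\E\,e^{M(Z)}<\infty$.
\end{lemma}

\begin{proof}
A \emph{history} $H$ lists the outcomes of the initial query and of finitely many steps. An outcome consists of the new bad components and the masses of their sites, together with the link found (if any) in a link step, or the source and $y_2,\dots,y_m$ (if a leak is found) in a leak step. A history determines $S$, $Z$, the masses in $Z$, the classes, the examined pairs and the active sources.

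\medskip\noindent\emph{The probability of a history.}
Let $\bar g(j):=\max_{\|j'-j\|_\infty\leq1}g^+(j')$, so that $\sum_j\bar g(j)\leq C$. Let $w(H)$ be the product of the following weights, in which $\mu$ denotes the total mass of the bad components added at the step in question.
\begin{itemize}
\item The initial query has weight $\eps^\mu$.
\item A link step has weight $\eps^\mu$ times the probability of the observed states of the pairs examined during it.
\item A leak step which finds a leak has weight
\begin{equation}
\label{eq:leak}
(8\eps)^\mu\,n_0^3\,s^{m-1}\,g^+(y_1-y_0)\Big(\prod_{k=2}^{m-1}\kappa(y_k-y_{k-1})\Big)\,\bar g(y_m-y_{m-1}),
\end{equation}
where the last factor is omitted if $m=1$.
\item A leak step which stops the exploration has weight $1$.
\end{itemize}
We claim that
\begin{equation}
\label{eq:history}
\bbP[\text{the exploration begins with }H]\leq C_\ell\,w(H).
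\end{equation}

Condition on $\cF$, assuming it is compatible with $H$. We take a union bound over the first edges and the subsequent long edges of the chosen leaks. All these edges are distinct: every edge of a leak has an endpoint outside $Z$, while all its vertices lie in $Z$ afterwards.

None of these edges uses the variable $U_{ij}$ of a recorded link. Indeed, an edge between two hubs can occur in a leak only as the whole leak, ending in an unsettled site. Such a pair was not recorded earlier, since its sites would then be settled. It is not examined later, since its sites are then in $Z$. The pair may have been examined earlier and found not to be a link, but that event is negatively correlated with the presence of the edge. So the conditional probability of the observed states of the pairs and the presence of the chosen edges is at most the product of their separate probabilities.

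We now sum over the edges of one leak. There are at most $n_0$ choices of $v_0$ for an inner source, and $n_0M_{y_0}$ for an outer source. There are at most $n_0M_{y_1}$ choices of $v_1$. The first edge is present with conditional probability at most $g^+(y_1-y_0)$; this includes short edges, for which $g^+=1$.

The long edge arriving in $y_k$, for $k\geq2$, starts in the short cluster of a small vertex of $Q_{y_{k-1}}$ which has already been chosen. This gives at most $s$ starting points, all in $Q^1_{y_{k-1}}$. If $k<m$ then $y_k$ is good, and the sum over its endpoint contributes at most $\kappa(y_k-y_{k-1})$ by Lemma~\ref{lem:kernel}. If $k=m$, it contributes at most $n_0M_{y_m}\bar g(y_m-y_{m-1})$.

At most three masses have appeared. Each belongs to a site outside the old set $Z$, so it either equals $1$ or is part of $\mu$. Their product is thus at most $8^\mu$. This accounts for every factor of $w(H)$ except $\eps^{M(S)}$, which Lemma~\ref{lem:rare} supplies when we average over $\cF$. We have proved \eqref{eq:history}.

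\medskip\noindent\emph{Summing over histories.}
Let $I(H)$ be the total intensity of the active sources. It is finite, because every examined pair has a site in a region which was finite at the time. Put
\[
\rho:=e\cdot16^{2d+5},\qquad\rho':=\rho\,e^{C_1/8},\qquad V(H):=\rho^{M(Z)}e^{I(H)/8}.
\]
Each unit of mass added to $Z$, together with the sources it activates, multiplies $V$ by at most $\rho'$. We show that for large $\ell$,
\begin{equation}
\label{eq:step}
\sum_{H'}w(H')V(H')\leq8\,w(H)V(H),
\end{equation}
where $H'$ runs over the extensions of $H$ by one step.

Consider a link step, and let $p_1,p_2,\ldots\leq1/2$ be the link probabilities of the pairs to be examined. Examining the $k$th pair activates intensity $4p_k$, and so multiplies $V$ by $e^{p_k/2}$. Since $(1-p)e^{p/2}\leq1-p/4$, the sum over the position of the first link, if any, contributes at most
\[
\sum_ke^{1/4}p_k\prod_{l<k}(1-p_l/4)+\prod_l(1-p_l/4)\leq4e^{1/4}.
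\]
By \eqref{eq:peierls}, the sum over the new bad components contributes at most $e^{C\rho'\eps}\leq4/3$. This gives \eqref{eq:step}.

Consider a leak step, and let $I_1,I_2,\ldots\leq1$ be the intensities of the active sources. Suppose the leak comes from the $k$th. We have $|Y|\leq3^{d+1}m$, so the new good sites multiply $V$ by at most $C^m$. There is at least one new bad component, so by \eqref{eq:peierls} the sum of $(8\rho'\eps)^\mu$ over the new components is at most $e^{C|Y|\eps}-1\leq C^m\eps$. Summing \eqref{eq:leak} over $m$ and $y_2,\dots,y_m$, and using $s\sum_j\kappa(j)\leq C\ell^{-\delta/2}$, we find that this source contributes at most
\[
I_k\,n_0^3\,s\,\eps\sum_{m\geq1}C^m\ell^{-\delta\max\{m-2,0\}/2}\leq\frac{I_k}{16}\leq1-e^{-I_k/8}
\]
for large $\ell$, because $\eps$ is negligible. In addition, retiring the earlier sources multiplies $V$ by $\prod_{l<k}e^{-I_l/8}$. The whole step therefore contributes at most
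\[
\sum_k(1-e^{-I_k/8})\prod_{l<k}e^{-I_l/8}+\prod_le^{-I_l/8}=1,
\]
and \eqref{eq:step} holds in this case too.

By \eqref{eq:peierls}, the sum of $wV$ over outcomes of the initial query is at most $2$. So its sum over histories with $k$ steps is at most $2\cdot8^k$. By Lemma~\ref{lem:correct}, every possible such history has $M(Z)\geq k/(2d+5)$, and hence $e^{M(Z)}\leq16^{-k}V(H)$. Writing $Z_k$ for the set $Z$ after $k$ steps, \eqref{eq:history} gives
\[
\E\big[e^{M(Z_k)}\,;\text{ at least $k$ steps are made}\big]\leq2C_\ell\,2^{-k}.
\]
Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deciding}]
Fix $\ell$ large enough for Lemma~\ref{lem:short}, and let $D$ be the set of undecided vertices lying in the final set $Z$. It is deciding by Lemma~\ref{lem:correct}. Since $|D|\leq n_0M(Z)$, we may take $a=1/n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
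Fix $\lambda>\lambda_c$, and take $t$, $a$ and $D$ from Theorem~\ref{thm:deciding}. For $p\in[0,1]$, the vertices with label at most $\lambda-t+2tp$ form an RCM of that intensity. Given all the variables which determine $D$, each undecided vertex belongs to this RCM independently with probability $p$. Hence $\theta(\lambda-t+2tp)=\E f(p)$, where
\[
f(z):=\sum_{W\subseteq D,\ W\text{ suffices}}z^{|W|}(1-z)^{|D\setminus W|}.
\]
For complex $z$ we have $|f(z)|\leq(|z|+|1-z|)^{|D|}$. So on the open ellipse $\{|z|+|1-z|<e^a\}$, which contains $[0,1]$, the random polynomial $f$ is bounded by the integrable variable $e^{a|D|}$. By Fubini's and Morera's theorems, $\E f$ is holomorphic there. Thus $\theta$ is analytic in a neighbourhood of $\lambda$.
\end{proof}

\subsection{Local uniqueness}
\label{sec:local}

It remains to prove Proposition~\ref{prop:local}. Results of this kind are due to Penrose and Pisztora \cite{PP} for Gilbert's graph, and to Berger \cite{berger}, B\"aumler \cite{baumler} and Moreno Alonso and Komj\'athy \cite{MK} for classes of discrete long-range models. We give a proof for the RCM. It builds a connected backbone by the dynamic renormalisation and sprinkling of Grimmett and Marstrand \cite{GM}, and then shows that every big vertex is attached to it.

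Fix $r_0>0$ with $g(r_0)>0$. For a finite set $K$ of points, let
\[
q(u,K):=1-\prod_{v\in K}(1-g(u-v))
\]
be the probability that a vertex at $u$ is adjacent to $K$. We use two standard properties of the RCM, for which see \cite{HHLM}. Increasing events are positively correlated (the Harris--FKG inequality). Also, once all neighbours of a set $K$ of explored vertices have been revealed in some domain, the unrevealed points there form a Poisson process whose intensity is multiplied by $1-q(\cdot,K)$, and their other edges are unaffected.

We also use two standard consequences of the Peierls argument for site percolation in a cube of $\Z^d$ of side $n$; see \cite{DP}.
\begin{enumerate}
\item[(P1)] If sites are open independently with probability $p$, any two sites are joined by an open path in the cube with probability at least $1-C(1-p)$.
\item[(P2)] Suppose that sets of sites at sup-distance more than $4$ are independent, and that each site is open with probability close enough to $1$. For $h\leq n/4$, with probability at least $1-Cn^de^{-ch}$ there is a connected set of open sites whose complement in the cube has no $\star$-component of diameter more than $h$.
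\end{enumerate}

\begin{lemma}[Steering]
\label{lem:steer}
Let $\lambda_0>\lambda_c$, $k\in\N$ and $\gamma\in(0,1/4)$. There are arbitrarily large $r$ with the following property. Let $\|z-z'\|=r$ and $y\in B(z',r/4)$, and add to the RCM of intensity $\lambda_0$ a set $A\subseteq B(z,r/4)$ of $k$ points at mutual distances at least $\gamma r$. Then, with probability at least $1-2(1-\theta(\lambda_0))^k$, some point of $A$ is joined to a Poisson point of $B(y,\gamma r)$ by a path in $B(z,3r)$.
\end{lemma}

\begin{proof}
There is a constant $C_0$ such that
\begin{equation}
\label{eq:scale}
T(4r)\leq C_0\,r^dg(4r)
\end{equation}
for arbitrarily large $r$. Otherwise, since $T(R)-T(2R)\leq CR^dg(R)$, a large choice of $C_0$ would give $T(2R)\geq2^{-\delta/2}T(R)>0$ for all large $R$, contradicting \eqref{eq:tail}. We only consider $r$ satisfying \eqref{eq:scale}.

Fix $m$, let $r>2m$, and let $n\in[r/2,3r/2]$. Let $K$ be the set of vertices joined to a vertex of $B(\zerovec,m)$ inside $B(\zerovec,n)$. Let $\Delta$ be the shell $\{n\leq\|u\|\leq n+\gamma r/2\}$, and put
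\[
J:=\int_{\|u\|\geq n}q(u,K)\,\rmd u,\qquad J_\Delta:=\int_\Delta q(u,K)\,\rmd u .
\]
Outside $B(\zerovec,n)$ the function $q(\cdot,K)$ is non-increasing along rays from the origin. So the part of $J$ from $\|u\|\leq6r$ is at most $C_\gamma J_\Delta$. The remaining part is at most $|K|T(4r)\leq C_0r^d|K|g(4r)$. Every point of $\Delta$ is within $4r$ of every point of $K$, so $J_\Delta\geq\frac12|\Delta|\min\{1,|K|g(4r)\}$, and $|\Delta|\geq c_\gamma r^d$. Together these give
\[
J_\Delta\geq\min\{c_\gamma'J,\,|\Delta|/2\}
\]
for some $c'_\gamma\in(0,1]$ which does not depend on $m$ or $r$.

Let $\pi_m$ be the probability that $B(\zerovec,m)$ misses the infinite cluster, so that $\pi_m\to0$. This event occurs if $K$ has no neighbour outside $B(\zerovec,n)$, so $\E e^{-\lambda_0J}\leq\pi_m$. By Jensen's inequality,
\[
\bbP[K\text{ has no neighbour in }\Delta]=\E e^{-\lambda_0J_\Delta}\leq\pi_m^{c'_\gamma}+e^{-\lambda_0|\Delta|/2}.
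\]
Cover $\Delta$ by $N_\gamma$ balls of radius $\gamma r$ centred on the sphere of radius $n$. Rotation invariance and the Harris--FKG inequality show that, for every $y$ on this sphere,
\begin{equation}
\label{eq:target}
\bbP[K\text{ has no neighbour in }\Delta\cap B(y,\gamma r)]\leq\big(\pi_m^{c'_\gamma}+e^{-\lambda_0|\Delta|/2}\big)^{1/N_\gamma}.
\end{equation}
This is as small as we wish if first $m$ and then $r$ are large.

Given $m$, uniqueness of the infinite cluster gives an $m'$ such that the following hold with probability as close to $1$ as we wish. Finite clusters meeting $B(\zerovec,m)$ are contained in $B(\zerovec,m')$. The vertices of the infinite cluster in $B(\zerovec,m)$ are joined inside $B(\zerovec,m')$, to each other and to an added point $\zerovec$ if that point has a neighbour in the infinite cluster. Take $r$ much larger than $m'$. Translating \eqref{eq:target} to a point $v\in A$, we conclude that the event
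\[
\{v\text{ has a neighbour in the infinite cluster but is not joined to }B(y,\gamma r)\text{ in }B(v,2r)\}
\]
has arbitrarily small probability, uniformly in $v$ and $y$.

Finally, the event that $v$ has a neighbour in the infinite cluster has probability $\theta(\lambda_0)$, and can be approximated by events determined in a fixed ball around $v$. So the probability that this fails for all $v\in A$ tends to $(1-\theta(\lambda_0))^k>0$ as $r\to\infty$, uniformly in $A$. A union bound finishes the proof.
\end{proof}

\begin{lemma}[A cluster which visits most cubes]
\label{lem:dense}
Let $\lambda'>\lambda_c$ and $\eta>0$. There is an $r$ such that for all large $n$, with probability at least $1-\eta$, the RCM of intensity $\lambda'$ restricted to $[0,nr)^d$ has a cluster meeting at least $(1-\eta)n^d$ of the grid cubes of side $r$.
\end{lemma}

\begin{proof}
Fix $\lambda_0\in(\lambda_c,\lambda')$ and an integer $k$. Choose $\gamma$ so small that $k$ balls of radius $\gamma$, at mutual distances at least $\gamma$, fit in a ball of radius $1/4$. Take $r$ from Lemma~\ref{lem:steer}. We identify a grid cube with its centre $z$, and place $k$ such \emph{targets} of radius $\gamma r$ in $B(z,r/4)$. We only use cubes with $B(z,3r)\subseteq[0,nr)^d$, which is a proportion tending to $1$.

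Split the Poisson process into a main layer of intensity $\lambda_0$, a seed layer, and $N$ sprinkling layers of intensity $\beta\lambda_0$ each. Here $N=N(d)$ is specified below, and $\beta\in(0,1]$ depends only on $\lambda_0$, $\lambda'$ and $N$.

In each cube, independently and with positive probability, the seed layer contains a connected set meeting all the targets. So with probability tending to $1$ this happens in some cube $z_0$. Starting from that set, we grow a connected set $K$ of vertices. We declare $z_0$ \emph{reached}. While possible, we choose an untested cube $z'\neq z_0$ next to a reached cube $z$, and test it as follows.
\begin{enumerate}
\item Add to $K$ all main-layer points joined to it through main-layer points of $B(z,3r)$.
\item Add to $K$ all points adjacent to it in an unused sprinkling layer on $B(z,3r)$, and repeat the first operation.
\item Declare $z'$ reached if $K$ now meets all its targets.
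\end{enumerate}
Every location lies in the ball of at most $N(d)$ tests, so an unused layer is always available there.

Consider the state after the first operation. The unrevealed main-layer points in $B(z,3r)$ form a Poisson process $\zeta$ of intensity $\lambda_0(1-q(\cdot,K))$. Fix a target of $z'$. Given $\zeta$ and its edges, let $\phi(u)$ be the probability that a new vertex at $u$ lies in the target or is joined to it through $\zeta$. Put
\[
X:=\lambda_0\int_{B(z,3r)}q(u,K)\,\phi(u)\,\rmd u .
\]
The second operation misses the target with probability at most $\E e^{-\beta X}\leq(\E e^{-X})^\beta$.

To bound $\E e^{-X}$, take a fresh RCM of intensity $\lambda_0$ in $B(z,3r)$ and add the points of $K$ to it. Its points not adjacent to $K$ have the law of $\zeta$. Looking at the last point adjacent to $K$ on a path, we see that $\E e^{-X}$ is the probability that $K$ is not joined to a Poisson point of the target. As $K$ meets all $k$ targets of $z$, Lemma~\ref{lem:steer} bounds this by $2(1-\theta(\lambda_0))^k$.

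So, whatever the past, a test succeeds with probability at least
\[
p:=1-2k(1-\theta(\lambda_0))^{\beta k}.
\]
The reached cubes therefore stochastically dominate the cluster of $z_0$ in Bernoulli site percolation with parameter $p$. Since $p\to1$ as $k\to\infty$, the lemma follows from (P1) and Markov's inequality.
\end{proof}

\begin{lemma}[Backbone]
\label{lem:backbone}
Let $\lambda_1>\lambda_c$. There is a $b\geq r_0$ with the following property. Partition $\R^d$ into \emph{blocks} of side $b$, let $\Lambda$ be the union of the blocks meeting $Q_0^2$, and put $R:=3\sqrt d\,b$ and $h:=\log^2\ell$. Outside an event of negligible probability, the RCM of intensity $\lambda_1$ has a set $\Gamma$ of vertices in $\Lambda$ such that
\begin{enumerate}
\item[(a)] the vertices of $\Gamma$ are joined to each other in $Q_0^3$ by edges of length at most $R$;
\item[(b)] the blocks of $\Lambda$ which miss $\Gamma$ form $\star$-components, called \emph{holes}, of diameter at most $h$ blocks.
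\end{enumerate}
The set $\Gamma$ is determined by the vertices in $Q_0^3$ and the edges of length at most $R$ between them.
\end{lemma}

\begin{proof}
Choose $\lambda'\in(\lambda_c,\lambda_1)$ and a small $\eta\leq3^{-d}/4$. Take $r$ from Lemma~\ref{lem:dense}, and let $b=nr$ with $n$ large. For a block $z$, consider the concentric cube of side $3b$. With probability at least $1-\eta$, the graph of intensity $\lambda'$ in this cube has a cluster missing at most $n^d/4$ of its grid cubes of side $r$. If so, choose one and call it $K_z$.

If $z,z'$ are $\star$-adjacent and $K_z,K_{z'}$ exist, then both meet at least $n^d/2$ common grid cubes of the block $z$. In each of these, the remaining points, of intensity $\lambda_1-\lambda'$, join the two clusters with probability at least $c(r)>0$, independently. It is enough to have a chain of adjacent points with steps of length at most $r_0$.

Call $z$ open if $K_z$ exists and is joined inside the block $z$ to every existing $K_{z'}$ with $z'$ $\star$-adjacent to $z$. This depends only on the blocks within sup-distance $2$ of $z$. It has probability as close to $1$ as we wish when $\eta$ is small and $n$ is large. Apply (P2) in $\Lambda$. For each block $z$ of the resulting connected set, put into $\Gamma$ one vertex of $K_z$ lying in that block.
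\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Choose $\lambda_1\in(\lambda_c,\lambda)$, and apply Lemma~\ref{thm:analytic-dummy-never-used}\iffalse\fi{}\ref{lem:backbone} to a layer of intensity $\lambda_1$. Let $\cG$ be generated by the vertices of this layer in $Q_0^3$ and the edges of length at most $R$ between them. We work on the $\cG$-measurable event that $\Gamma$ exists. From now on we consider only vertices in $\Lambda$ and short edges, and compute $q$ with short edges only. Call a cluster of this graph \emph{stray} if it misses $\Gamma$.

It is enough to show that, outside an event of negligible probability, every stray cluster has at most $s$ vertices. Indeed, every big vertex of $Q_0^1$ is then joined to $\Gamma$ in $\Lambda$, and (a) applies. Moreover, by (a) and (b), $Q_0$ contains a vertex of $\Gamma$ and this vertex is big.

By Poisson tail bounds and the Mecke equation, the following holds outside an event of negligible probability: each unit grid cube meeting $\Lambda$ contains at most $h$ vertices, and all degrees are at most $h$. Call a vertex \emph{shallow} if it is within distance $3R$ of $\Gamma$, and \emph{deep} otherwise. Every deep vertex lies in a hole.

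\medskip\noindent\emph{Deep vertices.}
Condition on $\cG$ and on the positions of all vertices, assuming the bound on unit cubes. Edges of length greater than $R$ are still independent.

Let $v,v'$ be deep vertices in different holes, with $\|v-v'\|\leq\ell$. The segment from $v$ to $v'$ meets a block containing a vertex of $\Gamma$. Let $w$ be its last point in the closure of such a block, and let $\gamma\in\Gamma$ lie in that block, so that $\|\gamma-w\|\leq R$. Both $v$ and $v'$ are at distance at least $2R$ from $w$. Hence $\|v-v'\|>R$ and $\|v-\gamma\|\leq\|v-v'\|$. By (b) we also have $\|\gamma-v'\|\leq Ch$.

Each $\gamma$ thus arises from at most $P:=Ch^{d+1}$ vertices $v'$, and monotonicity of $g$ gives
\[
\sum_{v'}g(v-v')\leq P\sum_{\gamma\in\Gamma:\,\|v-\gamma\|\leq\ell}g(v-\gamma),
\]
where $v'$ runs over the deep vertices in other holes within distance $\ell$ of $v$.

Explore the cluster of a given deep vertex in the subgraph of deep vertices, one vertex at a time. On processing $v$, reveal its edges to $\Gamma$ and to unprocessed deep vertices. Let $X_v$ be the number of these edges leading to deep vertices in other holes. The last display implies
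\[
\E\big[(1+1/P)^{X_v}\,\mathbf 1\{v\text{ has no neighbour in }\Gamma\}\,\big|\,\text{the past}\big]\leq1 .
\]
So with probability at least $1-2^{-h}$, either the cluster has a neighbour in $\Gamma$ or $\sum_vX_v\leq Ph$. In the second case it meets at most $Ph+1$ holes, and so has at most $Ch^{2d+3}$ vertices.

Take a union bound over the starting vertex, and use the bounds on degrees and unit cubes. Outside an event of negligible probability, every stray cluster with more than $s$ vertices then contains
\[
n:=\lfloor cs/h^{2d+5}\rfloor
\]
shallow vertices at mutual distances at least $10R$. Call a stray cluster with this last property \emph{wide}.

\medskip\noindent\emph{Shallow vertices.}
We adapt the touching argument of \cite{hutchcroft,DERST}. Condition on $\cG$ only. Let $x$ be a vertex of the first layer or an added point of $\Lambda$, and let $K$ be its cluster. We show that
\begin{equation}
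\label{eq:wide}
\bbP[K\text{ is wide}]\leq Ce^{-cn}.
\end{equation}
This is negligible, so a union bound over $x$, using the Mecke equation for the remaining points, will complete the proof.

Let $N:=\lceil6R/r_0\rceil$. Split the remaining points into independent layers $\xi_1,\dots,\xi_N$ of intensity $\nu:=(\lambda-\lambda_1)/N$. Put $\Gamma_0:=\Gamma$. Let $\xi_j'$ be the set of points of $\xi_j$ adjacent to $\Gamma_{j-1}$, and put $\Gamma_j:=\Gamma_{j-1}\cup\xi_j'$. Define
\[
\tau_j:=\int_\Lambda q(u,\Gamma_{j-1})\,q(u,K)\,\rmd u .
\]
Given $\Gamma_{j-1}$ and the graph with $\xi_j'$ deleted, $\xi'_j$ is a Poisson process of intensity $\nu q(\cdot,\Gamma_{j-1})$. If $K$ is stray, then it equals the cluster of $x$ in that graph, it misses $\Gamma_{j-1}$, and it has no neighbour in $\xi_j'$. Hence
\begin{equation}
\label{eq:touch}
\bbP[K\text{ is stray and }\tau_j\geq\tau]\leq e^{-\nu\tau}\qquad\text{for all }\tau>0.
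\end{equation}

Now condition instead on $K$, and suppose it is wide. The points of each layer $\xi_j$ outside $K$ form independent Poisson processes of intensity $\nu(1-q(\cdot,K))$, and their edges to vertices outside $K$ are unaffected.

Let $v$ be one of the $n$ separated shallow vertices, and take $\gamma\in\Gamma$ within $3R$ of it. Let $\gamma=u_0,u_1,\dots,u_{N+1}=v$ be equally spaced on the segment between them. Put $A_0:=\{\gamma\}$, and $A_j:=B(u_j,r_0/4)\cap\Lambda$ for $1\leq j\leq N$. Points of consecutive sets are within distance $r_0$, and $|A_j|\geq c$ for $j\geq1$.

Since $q(\cdot,K)\geq g(r_0)$ on $A_N$, there is a first $j\geq1$ for which the average of $q(\cdot,K)$ over $A_j$ is at least $g(r_0)/2$. For $1\leq i<j$, the unrevealed points of $\xi_i$ in $A_i$ have mean at least $\nu|A_i|/2$. So with probability at least $c$ there is a path from $\gamma$ through points of $\xi_1\cap A_1,\dots,\xi_{j-1}\cap A_{j-1}$. In that case $\Gamma_{j-1}$ meets $A_{j-1}$, and $A_j$ contributes at least $g(r_0)^2|A_j|/2$ to $\tau_j$.

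For different $v$ these events concern disjoint parts of space, and are independent. So for large $\ell$ we have $\max_j\tau_j\geq cn$ with conditional probability at least $1/2$. By \eqref{eq:touch}, $\bbP[K\text{ is wide}]\leq2Ne^{-c\nu n}$, which is \eqref{eq:wide}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGM} D. Ahlberg, E. Broman, S. Griffiths and R. Morris. Noise sensitivity in continuum percolation. \emph{Israel J. Math.} 201 (2014).

\bibitem{baumler} J. B\"aumler. Continuity of the critical value and a shape theorem for long-range percolation. arXiv:2312.04099.

\bibitem{berger} N. Berger. Transience, recurrence and critical behavior for long-range percolation. \emph{Comm. Math. Phys.} 226 (2002).

\bibitem{DP} J.-D. Deuschel and A. Pisztora. Surface order large deviations for high-density percolation. \emph{Probab. Theory Related Fields} 104 (1996).

\bibitem{DERST} S. Diskin, P. Easo, R. Ramanan Radhakrishnan, B. Sudakov and V. Tassion. Supercritical sharpness of percolation. arXiv:2603.03257.

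\bibitem{GP} A. Georgakopoulos and C. Panagiotis. Analyticity results in Bernoulli percolation. \emph{Mem. Amer. Math. Soc.} 288 (2023).

\bibitem{GM} G. R. Grimmett and J. M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990).

\bibitem{HH} J. Hermon and T. Hutchcroft. Supercritical percolation on nonamenable graphs: isoperimetry, analyticity, and exponential decay of the cluster size distribution. \emph{Invent. Math.} 224 (2021).

\bibitem{HHLM} M. Heydenreich, R. van der Hofstad, G. Last and K. Matzke. Lace expansion and mean-field behavior for the random connection model. arXiv:1908.11356.

\bibitem{higgs} F. Higgs. Exponential decay for the random connection model using asymptotic transitivity. arXiv preprint, 2025.

\bibitem{hutchcroft} T. Hutchcroft. Transience and anchored isoperimetric dimension of supercritical percolation clusters. \emph{Electron. J. Probab.} 28 (2023).

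\bibitem{kesten} H. Kesten. Analyticity properties and power law estimates of functions in percolation theory. \emph{J. Statist. Phys.} 25 (1981).

\bibitem{LPZ} G. Last, M. D. Penrose and S. Zuyev. On the capacity functional of the infinite cluster of a Boolean model. \emph{Ann. Appl. Probab.} 27 (2017).

\bibitem{MR} R. Meester and R. Roy. \emph{Continuum Percolation}. Cambridge University Press, 1996.

\bibitem{MK} Y. Moreno Alonso and J. Komj\'athy. From local giants to locality in long-range percolation. arXiv:2607.18011.

\bibitem{PP} M. D. Penrose and A. Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. in Appl. Probab.} 28 (1996).

\bibitem{timar} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013).

\end{thebibliography}

\end{document}
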